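\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Heavy Traffic Limits of the PPS Queue with Reneging]{Heavy Traffic Limits of a Multiclass Proportional Processor Sharing Queue with Reneging and Service Times of Finite or Infinite Variance}
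\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the heavy traffic limit of the processor sharing queue with service times of infinite variance, which has been an open problem even for Poisson arrivals. We allow renewal arrivals, several weighted classes, and reneging. The limiting input is a spectrally positive L\'evy process. The limiting queue length is continuous although the workload jumps, and it is the unique solution of a pathwise equation driven by the input. For finite variance, the same theorem gives the diffusion limit of the critically loaded queue with firm deadlines. We also show that, for regularly varying service times of infinite variance, the scaled stationary length of the $GI/GI/1$ processor sharing queue is asymptotically exponential with mean one, whatever the variability of the arrivals, subject to a moment condition.
\end{abstract}

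\maketitle

\section{Introduction}

Heavy traffic theory for the processor sharing (PS) queue with renewal arrivals has rested on state space collapse. Gromoll \cite{G} showed that, when service times have enough moments, the queue length is asymptotically a multiple of the workload, whose limit is known in advance. This approach breaks down in two situations of practical interest. If jobs renege, the workload is no longer known in advance. For this reason Gromoll and Kruk \cite{GK} treat deadlines that are recorded but not enforced. If service times have infinite variance, the queue length and the workload are not even of the same order. Lambert and Simatos \cite{LS} describe the heavy traffic limit in that case as a long-standing open question; see also \cite{LSZ,Z}.

Loeser \cite{L26} recently obtained Gaussian limits for the multiclass proportional processor sharing (PPS) queue with reneging, under strict overload and third moments. We study the same queue at critical load and prove one limit theorem that covers both situations above.

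The answer is easiest to state for one class of patient jobs whose service tail is regularly varying with index $-\alpha\in(-2,-1)$. On time scale $m$, and up to slowly varying factors, the workload has order $m^{1/\alpha}$ and the queue length has order $m^{1-1/\alpha}$. The net input converges to a spectrally positive stable process $X$ with drift. We show that the queue length converges to a continuous process $L$, determined during each busy period by
\[
X(t)-\inf_{s\le t}X(s)=\sum_{s}\bigl(X(s)-X(s-)-[G(t)-G(s)]\bigr)^+,\qquad L\,dG=dt .
\]
The sum runs over the jumps of $X$ in that busy period up to time $t$. Each jump is a job, $G$ measures the service given to each job present, and the queue length is whatever it must be for the remaining service times to add up to the workload.

\medskip
\noindent\textbf{Contributions.}
\begin{enumerate}[label=(C\arabic*)]
\item \emph{Limit model:} We formulate a pathwise equation for a PPS queue with reneging whose input has unbounded variation, and we prove by a deterministic argument that it has at most one solution (Theorem \ref{thm:unique}).
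\item \emph{Heavy traffic limit:} We prove that the queue length is C-tight (Theorem \ref{thm:tight}), and that the queue length, the workload and the measure-valued state descriptor converge jointly (Theorem \ref{thm:main}). The limiting input may have a Brownian part, jumps, or both. The service and patience times of a job may be dependent.
\item \emph{Consequences:} We obtain the limit for all regularly varying service tails with $1<\alpha<2$ (Corollary \ref{cor:stable}), a reflected Ornstein--Uhlenbeck limit for finite variance and firm deadlines (Corollary \ref{cor:ou}), and an exponential limit for the stationary queue length (Corollary \ref{cor:stat}).
\end{enumerate}

\medskip
\noindent\textbf{Methodology.}
Measured on the clock $G$, the weighted queue length solves a renewal equation forced by a martingale, by idleness and by reneging. An energy identity for the renewal function controls the martingale, a maximum principle controls idleness, and log-concavity of the renewal function controls reneging. This gives tightness. We then separate jobs by size. Small jobs average out, and large jobs survive individually in the limit. Uniqueness comes from an $\ell^1$ contraction of the remaining service times, which we prove by following the alternating extrema of the difference of two clocks.

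\medskip
\noindent\textbf{Relation to prior work.}
Fluid limits with reneging are due to Gromoll, Robert and Zwart \cite{GRZ}, and to \cite{L26} for several classes. For first-come-first-served queues with reneging, the reflected Ornstein--Uhlenbeck limit is due to Ward and Glynn \cite{WG}.

The closest work on infinite variance concerns the $M/G/1$ queue with one class and no reneging, whose busy periods are time-changed branching processes \cite{KY}. Lambert, Simatos and Zwart \cite{LSZ} used this fact to treat finite variance, and they proposed a candidate limit for infinite variance. For the service law $\P(v>x)=(1+x)^{-\alpha}$, Lambert and Simatos \cite{LS} proved convergence of suitably conditioned busy periods. They deduced that the queue length processes have at most one accumulation point, but not that one exists. Xu \cite{X} described the limit of the queue stopped upon emptying by a stochastic Volterra equation. With renewal arrivals or reneging, the branching property is lost.

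Several of our tools have precedents. The time change is that of \cite{KY}. Martingales built from increments of a scale function appear for Poisson input in \cite{X}, and martingale decompositions at renewal epochs are the basis of \cite{L25,L26}. Log-concavity of scale functions is classical \cite[Chapter VII]{B}, as is the principle that conservative order-preserving maps are $L^1$ contractions \cite{CT}.

Our systems start empty. Our assumptions make the fraction of jobs that renege tend to zero, so they cover the patience scale of \cite{L26} but not the shorter deadlines, comparable to a typical sojourn time, used in \cite{GK}.

\medskip
\noindent\textbf{Organization.}
Notation and the model complete this section, and \S\ref{sec:main} contains the results. Uniqueness is proved in \S\ref{sec:unique}, and the limit theorems in \S\ref{sec:proofs}.

\subsection{Notation}
We write $[J]=\{1,\dots,J\}$ and $x^\pm=(\pm x)\vee0$. For a function $\varphi$, $\|\varphi\|_{L^k}$ is its Lebesgue norm, $\|\varphi\|_T=\sup_{[0,T]}|\varphi|$, and $\TV(\varphi)$ is its total variation on $\R$. For $h>0$ let
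\[
\Delta_h\varphi(x)=\varphi(x)-\varphi(x-h),\qquad \cA_h\varphi(x)=\frac1h\int_{x-h}^x\varphi(y)\,dy,
\]
and let $\omega(\varphi,h)=\sup_{|x-y|\le h}|\varphi(x)-\varphi(y)|$, with $x,y$ in the domain under discussion. Spaces of right continuous paths with left limits (rcll) carry the $J_1$ topology, and finite measures carry the weak topology. A sequence of processes is C-tight if it is tight and its limit points are continuous. ``With high probability'' means with probability tending to one as $m\to\infty$.

\subsection{Model Setup}
The systems are indexed by a sequence of positive numbers $m\to\infty$. We omit the index on unscaled quantities when no confusion results.

\paragraph{(i) Arrivals:} The interarrival times of class $j\in[J]$ are $\xi^j_k/\lambda^m_j$, $k\ge1$. The $\xi_k^j$ are i.i.d.\ and positive, with mean one and variance $c_j^2$, and their law does not depend on $m$.

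\paragraph{(ii) Service and patience times:} Jobs of class $j$ carry i.i.d.\ pairs $(v,\ell)$ of service and patience times, with law $\vartheta^m_j$ on $(0,\infty)\times(0,\infty]$. We write $\P_j,\E_j$ for this law and its expectation. The $2J$ input sequences are independent. We number all jobs in order of arrival, breaking ties by class. Job $i$ has arrival time $\tau_i$, class $j_i$ and pair $(v_i,\ell_i)$.

\paragraph{(iii) Service discipline:} The classes have fixed weights $p_j>0$ with sum one. Put $p_*=\min_jp_j$ and $\pi_i=p_{j_i}$. If $Z_j^m(t)$ jobs of class $j$ are present, the weighted queue length is $L^m(t)=\sum_jp_jZ_j^m(t)$. While present, job $i$ is served at rate $\pi_i/L^m(t)$. It leaves on completion or at time $\tau_i+\ell_i$, whichever comes first. The \emph{clock} is
\[
G^m(t)=\int_0^t\frac{ds}{L^m(s)+1_{\{L^m(s)=0\}}} .
\]
It is continuous, strictly increasing and unbounded.

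\paragraph{(iv) Initial conditions:} Every system is empty at time zero.

\paragraph{(v) State descriptor:} The measure $\cZ^m_j(t)$ has a unit mass at the remaining service time of each class $j$ job present. The workload $W^m(t)$ is the total remaining service time of the jobs present, and $Y^m(t)$ is the idle time in $[0,t]$.

\section{Main Results}\label{sec:main}

We scale time by $m$, work by $a=a_m$ and job counts by $N=N_m$, where $a,N\to\infty$ and $m=aN$. Thus
\begin{gather*}
\hat X^m(t)=\frac1a\Bigl(\sum_{\tau_i\le mt}v_i-mt\Bigr),\qquad
\hat W^m(t)=\frac{W^m(mt)}a,\qquad \hat Y^m(t)=\frac{Y^m(mt)}a,\\
\hat L^m(t)=\frac{L^m(mt)}N,\qquad \hat\cZ^m_j(t)=\frac{\cZ^m_j(mt)}N .
\end{gather*}

\begin{assumption}\label{ass}
The following hold for every $j\in[J]$.
\begin{enumerate}[label=(\roman*)]
\item\label{a:load} $\lambda_j^m\to\lambda_j\in(0,\infty)$. Under $\P_j$, $v$ converges in distribution to a positive random variable $v^j$, and $\E_jv\to\E v^j<\infty$. The load $\rho^m=\sum_j\lambda_j^m\E_jv$ satisfies $N(\rho^m-1)\to\theta\in\R$.
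\item\label{a:arr} $N/a\to c_0\in[0,\infty)$. There is $q>2$ such that $\E(\xi_1^j)^q<\infty$ and $m=O(N^{q'})$ for some $q'<q$.
\item\label{a:large} The measures $m\lambda_j^m\P_j((v/a,\ell/m)\in\cdot\,)$ converge vaguely on $(0,\infty]\times[0,\infty]$ to a measure $\Pi_j(dw,dl)$ carried by $(0,\infty)\times(0,\infty]$, and
\[
\lim_{x\to\infty}\limsup_m N\E_j[v;v>xa]=0.
\]
\item\label{a:small} There are constants $\kappa_j\ge0$ and a continuous function $\beta:\R_+\to\R_+$ with $\beta(0)=0$ such that, for all $z>0$,
\begin{gather*}
\lim_{\eps\downarrow0}\limsup_m\Bigl|\frac{N\lambda_j^m}{2ap_j}\E_j[v^2;v\le\eps a]-\kappa_j\Bigr|=0,\\
\lim_{\eps\downarrow0}\limsup_m\Bigl|\sum_jN\lambda_j^m\E_j\Bigl[\Bigl(v-\frac{p_j\ell}{Nz}\Bigr)^+;v\le\eps a\Bigr]-\beta(z)\Bigr|=0 .
\end{gather*}
\item\label{a:risk} $\sup_mN\E_j[1+v;\ \ell\le KNv]<\infty$ for every $K>0$.
\item\label{a:scale} There are $c,\gamma>0$ such that $\sum_jN\E_j[v(1\wedge v/h)]\ge c(a/h)^\gamma$ for all large $m$ and all $1\le h\le a$.
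\end{enumerate}
\end{assumption}

Conditions \ref{a:large} and \ref{a:small} identify the limiting input and the rate $\beta(z)$ at which small jobs abandon work when $\hat L^m=z$. The function $\beta$ is necessarily nondecreasing. Condition \ref{a:risk} keeps the abandoned work of order $a$. Condition \ref{a:scale} is a quantitative way of requiring the limiting input to have unbounded variation. Corollaries \ref{cor:stable} and \ref{cor:ou} give the two basic examples.

\subsection{Limit Model Results}

\begin{defi}[Limit Model Data]\label{def:data}
Limit model data consist of a constant $\kappa\ge0$, a continuous nondecreasing $\beta:\R_+\to\R_+$ with $\beta(0)=0$, an rcll path $X$ with $X(0)=0$, and a countable, possibly empty, family of jobs. Job $i$ has an arrival time $s_i>0$, a size $w_i>0$, a deadline $d_i\in(s_i,\infty]$ and a weight $\pi_i\in\{p_1,\dots,p_J\}$. We require that
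\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $\sum_iw_i1_{\{s_i\le T,\ d_i-s_i\le Kw_i\}}<\infty$ for all $T,K>0$;
\item\label{D2} $\kappa>0$, or the $s_i$ are dense in $\R_+$.
\end{enumerate}
\end{defi}

\begin{defi}[Limit Model Solution]\label{def:sol}
A solution is a family $(L,Y,(r_i))$ of continuous functions $\R_+\to\R_+$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $Y$ is nondecreasing and $Y(0)=0$. Each $r_i$ is nonincreasing, equals $w_i$ on $[0,s_i]$, and is constant on $[d_i,\infty)$.
\item\label{S2} With the series converging locally uniformly,
\begin{equation}\label{eq:limit}
X(t)+Y(t)=\kappa L(t)+\sum_ir_i(t)1_{\{s_i\le t\}}+\int_0^t\beta(L(s))\,ds,\qquad t\ge0.
\end{equation}
\item\label{S3} Define the workload and the open set of busy times by
\[
W(t)=\kappa L(t)+\sum_ir_i(t)1_{\{s_i\le t<d_i\}},\qquad \cB=\{t>0:W(t-)\wedge W(t)>0\}.
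\]
On each component of $\cB$, the function $Y$ is constant, and there is a continuous nondecreasing $G$ such that $L\,dG=dt$ and
\begin{equation}\label{eq:res}
r_i(t)=\bigl(r_i(s)-\pi_i[G(t)-G(s)]\bigr)^+
\end{equation}
whenever $s\le t$ belong to that component and to $[s_i,d_i]$.
\end{enumerate}
\end{defi}

Before $d_i$, $r_i$ is the remaining service time of job $i$. Afterwards it is the work that the job abandoned. The terms $\kappa L$ and $\int\beta(L)$ are the work held and the work abandoned by jobs too small to be seen individually. Thus \eqref{eq:limit} expresses conservation of work.

\begin{thm}[Pathwise uniqueness]\label{thm:unique}
Any limit model data admit at most one solution.
\end{thm}

\subsection{Heavy Traffic Results}

Under Assumption \ref{ass} we define random data as follows. Take $\beta$ from \ref{a:small}, and put
\[
\kappa=\sum_j\kappa_j,\qquad \sigma^2=\sum_j\bigl(2p_j\kappa_j+c_0\lambda_j(\E v^j)^2(c_j^2-1)\bigr).
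\]
Let $B$ be a standard Brownian motion and let $\mathcal N_j$, $j\in[J]$, be Poisson measures with intensities $ds\,\Pi_j(dw,dl)$, all independent. Each atom $(s,w,l)$ of $\mathcal N_j$ is a job with arrival time $s$, size $w$, deadline $s+l$ and weight $p_j$. Conditions \ref{a:large} and \ref{a:small} give $\int(w\wedge w^2)\,d\Pi_j<\infty$. So, with $\tilde{\mathcal N}_j$ the compensated measure, we may set
\begin{equation}\label{eq:X}
X(t)=\theta t+\sigma B(t)+\sum_j\int_{\{s\le t\}}w\,\tilde{\mathcal N}_j(ds,dw,dl).
\end{equation}
Finally, let $\nu_j(dx)=\lambda_jp_j^{-1}\P(v^j>x)\,dx$ on $\R_+$.

\begin{thm}[Tightness]\label{thm:tight}
Under Assumption \ref{ass}, the sequence $\{\hat L^m\}$ is C-tight.
\end{thm}

\begin{thm}[Heavy traffic limit]\label{thm:main}
Under Assumption \ref{ass}, the random data above almost surely satisfy Definition \ref{def:data} and have exactly one solution $(L,Y,(r_i))$. In the product of the $J_1$ topologies,
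\[
\bigl(\hat X^m,\hat W^m,\hat Y^m,\hat L^m,\hat\cZ^m_1,\dots,\hat\cZ^m_J\bigr)\Rightarrow\bigl(X,W,Y,L,L\nu_1,\dots,L\nu_J\bigr).
\]
In particular, $Z^m_j(m\,\cdot)/N\Rightarrow(\lambda_j\E v^j/p_j)L$.
\end{thm}

In the next two corollaries the primitives are scaled as in \cite{L26}. Namely, $\vartheta_j^m$ is the law of $(v^j,m\ell^j)$ for fixed random variables $v^j$ and $\ell^j\in(0,\infty]$. We take these to be independent, and we assume that the distribution function $F_j$ of $\ell^j$ satisfies $F_j(x)/x\to\eta_j\in[0,\infty)$ as $x\downarrow0$. This includes patient jobs, $\ell^j=\infty$. We also assume \ref{a:load}.

\begin{cor}[Infinite variance]\label{cor:stable}
Let $\Lambda$ be regularly varying with index $-\alpha\in(-2,-1)$. Suppose that $\P(v^j>x)/\Lambda(x)\to\varsigma_j\in[0,\infty)$, with some $\varsigma_j>0$, and that $\E(\xi^j_1)^q<\infty$ for some $q>\alpha/(\alpha-1)$ and all $j$. Choose $a$ with $m\Lambda(a)\to1$, and let $N=m/a$. Then Theorem \ref{thm:main} applies with
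\[
\kappa=\sigma=0,\qquad\beta=0,\qquad \Pi_j(dw,dl)=\lambda_j\varsigma_j\alpha w^{-\alpha-1}dw\,\P(\ell^j\in dl).
\]
\end{cor}

\begin{cor}[Finite variance and firm deadlines]\label{cor:ou}
Suppose that $\E(v^j)^2<\infty$ and $\E(\xi^j_1)^q<\infty$ for some $q>2$ and all $j$. Let $a=N=\sqrt m$. Then Theorem \ref{thm:main} applies with $\Pi_j=0$ and $\kappa_j=\lambda_j\E(v^j)^2/(2p_j)$. The limit $L=W/\kappa$ is the reflected Ornstein--Uhlenbeck process given by
\[
\kappa L(t)=\theta t+\sigma B(t)-\Bigl(\sum_j\eta_j\kappa_j\Bigr)\int_0^tL(s)\,ds+Y(t),\qquad\int_0^\infty L\,dY=0,
\]
where $\sigma^2=\sum_j\lambda_j(\operatorname{Var}v^j+c_j^2(\E v^j)^2)$.
\end{cor}

\begin{cor}[Steady state]\label{cor:stat}
Consider one class of patient jobs, with service and interarrival laws as in Corollary \ref{cor:stable}. Let $Z_\rho$ be the time-stationary number of jobs when the arrival rate is chosen to give load $\rho<1$. As $\rho\uparrow1$, $(1-\rho)Z_\rho$ converges in distribution to the exponential law with mean one.
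\end{cor}

\begin{rem}
In Corollary \ref{cor:stable}, $W$ jumps on a dense set of times while $L$ is continuous, so the two are not proportional. What remains of state space collapse is that $L$ is a deterministic functional of the input path and its marks, and that the state descriptor is a multiple of $L$. The limit depends on the interarrival laws only through the rates $\lambda_j$.
\end{rem}

\begin{rem}
The exponent $\alpha/(\alpha-1)$ in Corollary \ref{cor:stable} cannot be lowered. Take $J=1$ and $\P(\xi^1_1>x)\sim x^{-q}$ with $2<q<\alpha/(\alpha-1)$. Then $m\P(\xi^1_1>N)\to\infty$. So, with high probability, an interarrival gap longer than $N/\lambda_1^m$ begins in any given interval of scaled time. While $\hat L^m\le K$, every job with remaining service time below $1/(K\lambda_1^m)$ leaves during the first $N/\lambda_1^m$ units of this gap. If $\hat\cZ_1^m\Rightarrow L\nu_1$, this forces a macroscopic fall of $\hat L^m$ in vanishing scaled time wherever $L>0$, which contradicts the continuity of $L$.
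\end{rem}

\section{Proofs of Limit Model Results}\label{sec:unique}

Let $(L,Y,(r_i))$ and $(L',Y',(r_i'))$ be solutions for the same data. Put $e_i=r_i-r_i'$ and
\[
V^\pm(t)=\kappa\bigl(L(t)-L'(t)\bigr)^\pm+\sum_{i:\,d_i>t}e_i(t)^\pm .
\]
Each $e_i$ is continuous and vanishes on $[0,s_i]$, and $\sum_i|e_i|$ converges locally uniformly. Hence $V^+$ and $V^-$ are rcll and have no upward jumps. Also $V^+\le W$, $V^-\le W'$ and $V^+-V^-=W-W'$. Subtracting the two copies of \eqref{eq:limit} gives
\begin{equation}\label{eq:diff}
\kappa(L-L')(t)+\sum_ie_i(t)+\int_0^t\bigl(\beta(L)-\beta(L')\bigr)ds=Y(t)-Y'(t).
\end{equation}

\begin{lem}\label{lem:strict}
If $L>L'$ on a subinterval of $\cB\cap\cB'$, then $G-G'$ is strictly decreasing there. If $L>L'$ on any nonempty open interval, then $V^+>0$ somewhere in that interval. The same statements hold with the two solutions exchanged.
\end{lem}

\begin{proof}
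Since $L'dG'=dt$, the function $G'$ is strictly increasing. The first claim then follows from $dG=(L'/L)\,dG'$. The second is clear if $\kappa>0$. Otherwise the interval contains some $s_i$, by \ref{D2}. Just after $s_i$, both $r_i$ and $r_i'$ are positive, so both solutions are busy. By \eqref{eq:res} and the first claim, $e_i$ increases strictly from zero.
\end{proof}

\begin{lem}[Contraction]\label{lem:contract}
If $[t_0,t_1]\subset\cB\cap\cB'$, then $V^\pm(t_1)\le V^\pm(t_0)$.
\end{lem}

\begin{proof}
All moduli in this proof are taken on $[t_0,t_1]$. Define $\bar V^\pm$ like $V^\pm$, but summing over $\{i:d_i>t_0\}$. These functions are continuous, dominate $V^\pm$ on $[t_0,t_1]$, and agree with $V^\pm$ at $t_0$.

Let $K=(\|L\|_{t_1}\vee\|L'\|_{t_1})/p_*$ and $\mathcal R=\{i:s_i\le t_1,\ d_i-s_i\le Kw_i\}$. If $d_i\le t_1$ and $r_i(d_i)>0$, then $(s_i,d_i)\subset\cB$ and $r_i$ decreases at rate at least $1/K$ on that interval, so $i\in\mathcal R$. The same is true for $r_i'$.

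Put $D=G-G'$ and fix $x>0$. Call $[s,t]\subset[t_0,t_1]$ a \emph{step} if $0<t-s\le x$ and $D(t)$ is the maximum or the minimum of $D$ on $[s,t]$. We claim that on every step
\begin{equation}\label{eq:step}
\bar V^\pm(t)-\bar V^\pm(s)\le\sum_{i\in\mathcal R:\ s<d_i<t}\omega(e_i,x)+(t-s)\,\omega\bigl(\beta(L)-\beta(L'),x\bigr).
\end{equation}
By symmetry we may assume that $D(t)$ is the maximum. Lemma \ref{lem:strict} gives $L(t)\le L'(t)$, so the first term of $\bar V^+(t)$ vanishes. Now consider a job $i$.
\begin{itemize}
\item If $d_i\le s$ or $s_i\ge t$, then $e_i(t)=e_i(s)$.
\item If $s_i<t\le d_i$, then $G$ increases at least as much as $G'$ on $[s\vee s_i,t]$. So \eqref{eq:res} gives $e_i(t)^+\le e_i(s\vee s_i)^+=e_i(s)^+$.
\item If $s<d_i<t$, then $e_i(t)=0$ unless $i\in\mathcal R$. In that case we use $e_i(t)^+\le e_i(s)^++\omega(e_i,x)$.
\end{itemize}
This bounds the increment of $\bar V^+$ by the sum in \eqref{eq:step}. Since $Y$ and $Y'$ are constant, \eqref{eq:diff} shows that the increment of $\bar V^-$ equals that of $\bar V^+$ plus $\int_s^t(\beta(L)-\beta(L'))$. The integrand is nonpositive at $t$, and \eqref{eq:step} follows.

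Next let $[s,t]\subset[t_0,t_1]$ be any interval of length at most $x$. Put $u_0=s$. Let $u_{k+1}$ be a point of $[u_k,t]$ at which $D$ attains its maximum over $[u_k,t]$ if $k$ is even, and its minimum if $k$ is odd. Each $[u_k,u_{k+1}]$ is a step or a single point, and $u_k$ increases to a limit $u_\infty$. By continuity, $D(u_\infty)$ is both an upper and a lower bound for $D$ on $[u_\infty,t]$. So $[u_\infty,t]$ is also a step or a single point. Summing \eqref{eq:step} and using the continuity of $\bar V^\pm$, we find that \eqref{eq:step} holds for $[s,t]$ itself. Summing over a partition of $[t_0,t_1]$ now gives
\[
V^\pm(t_1)-V^\pm(t_0)\le\sum_{i\in\mathcal R}\omega(e_i,x)+t_1\,\omega\bigl(\beta(L)-\beta(L'),x\bigr).
\]
Since $\omega(e_i,x)\le2w_i$, the right side tends to zero with $x$, by \ref{D1} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
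We first show that $V^+(t)\wedge V^-(t)=0$ for every $t$. Let $g$ be the largest point of $[0,t]$ outside $\cB\cap\cB'$; say $g\notin\cB$. Then $W(g)=0$ or $W(g-)=0$, where for $g=0$ we use \eqref{eq:limit}. Since $V^+\le W$ and $V^+$ has no upward jumps, $V^+(g)=0$. If $g<t$, apply Lemma \ref{lem:contract} on $[t_0,t]$ and let $t_0\downarrow g$ to obtain $V^+(t)=0$.

Suppose now that $V^+(t_1)>0$, and let $g=\sup\{t\le t_1:V^+(t)=0\}$. Then $V^+(g)=0$ and $g<t_1$. On $(g,t_1]$ we have $V^+>0$, and hence $V^-=0$. It follows that $L\ge L'$ there, by Lemma \ref{lem:strict}, and that $e_i(d_i)\ge0$ whenever $d_i\in(g,t_1]$. Moreover $W>0$ on $(g,t_1]$, so every point of this interval outside $\cB$ is a jump time of $W$. There are only countably many such points, so the continuous function $Y$ is constant on $(g,t_1]$. By \eqref{eq:diff},
\[
V^+(t)=W(t)-W'(t)=Y(t)-Y'(t)-\int_0^t\bigl(\beta(L)-\beta(L')\bigr)ds-\sum_{d_i\le t}e_i(d_i)
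\]
is therefore nonincreasing on $(g,t_1]$. This contradicts $V^+(g+)=0$.

Hence $V^+\equiv0$, and by symmetry $V^-\equiv0$. This gives $r_i=r_i'$ for all $i$. Lemma \ref{lem:strict} gives $L=L'$, and \eqref{eq:diff} gives $Y=Y'$.
\end{proof}

\section{Proofs of Heavy Traffic Results}\label{sec:proofs}

Assumption \ref{ass} is in force until \S\ref{sec:cor}. We fix $T\ge1$ and $K\ge1$ and take $m$ large. Constants $c,C$ may depend on $T$ but not on $m$ or $K$. Constants $C_K$ may also depend on $K$. By \ref{a:arr}, $m$ and $a$ are bounded by a power of $N$. We set $\delta=N^{-1/2}$.

\subsection{Preliminary Estimates}

Choose $\eta\in(0,1/2]$ with $(1-\eta)q>q'$ and $(1-\eta)(q-1)>1$. Then
\[
\P(\xi_1^j>N^{1-\eta})=o(1/m),\qquad \E(\xi^j_1-N^{1-\eta})^+=o(1/N).
\]
Replacing each $\xi^j_k$ by $\xi^j_k\wedge N^{1-\eta}$ leaves the system unchanged on $[0,mT]$ with high probability. It multiplies the arrival rates by $1+o(1/N)$, which preserves \ref{a:load}. We therefore assume that the $\xi_k^j$, now depending on $m$, have mean one and bounded second moments, and satisfy $\xi_k^j\le2N^{1-\eta}$.

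Let $\xi_i$ be the normalized interarrival time of class $j_i$ that begins at $\tau_i$. Let $\cF_i$ be generated by $(\xi^j_1)_{j\in[J]}$ and $(v_k,\ell_k,\xi_k)_{k\le i}$. Put
\[
g_i=G^m(\tau_i),\qquad b_i=v_i/\pi_i ,
\]
and write $b=v/p_j$ under $\P_j$. Unless it reneges, job $i$ is present during the clock interval $[g_i,g_i+b_i)$. The variables $\tau_i,j_i,g_i$ and the path of $L^m$ on $[0,\tau_i)$ are $\cF_{i-1}$-measurable. Given $\cF_{i-1}$, the triple $(v_i,\ell_i,\xi_i)$ has its original class $j_i$ law.

We use Rosenthal's inequality \cite[Theorem 2.12]{HH} in the following form. If $D_i$ are martingale differences with $|D_i|\le x$ and $\sum_i\E[D_i^2\mid\cF_{i-1}]\le V$, then
\begin{equation}\label{eq:ros}
\E\Bigl|\sum_iD_i\Bigr|^k\le C(k)\,\E\bigl[V^{k/2}+x^{k-2}V\bigr],\qquad k\ge2 .
\end{equation}

For $u=G^m(t)$ define $I(u)=1_{\{L^m(t)=0\}}$ and $Q(u)=L^m(t)+I(u)$, and set $I=Q=0$ on $(-\infty,0)$. Then $dt=Q(u)\,du$. Let
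\[
\zeta=mT\wedge\inf\{t:L^m(t)>KN\},\qquad\bar u=G^m(\zeta)\le mT/p_* .
\]
We have $Q\le KN$ on $(-\infty,\bar u)$. Moduli of functions of the clock are taken on $(-\infty,\bar u]$, and moduli of functions of scaled time on $[0,T]$.

Call a family of epochs \emph{sparse} if no closed interval of length $\sqrt N$ contains more than $C_0\sqrt N$ of them. Positivity and bounded second moments give $\P(\xi^j_1+\dots+\xi^j_k\le k/2)\le e^{-ck}$. So, for a suitable constant $C_0$, the event $\Omega^m$ that the arrival epochs in $[0,mT]$ are sparse has high probability. Let $\chi_i$ be the indicator that $\tau_i\le\zeta$ and that $\tau_1,\dots,\tau_i$ are sparse. Then $\chi_i$ is $\cF_{i-1}$-measurable, $\sum_i\chi_i\le Cm$ always, and $\chi_i=1_{\{\tau_i\le\zeta\}}$ on $\Omega^m$.

\begin{lem}\label{lem:count}
\begin{enumerate}[label=(\alph*)]
\item For every $\varphi:\R\to\R_+$ of bounded variation and every $u$,
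\[
\sum_i\chi_i\varphi(u-g_i)\le CKN\bigl(\|\varphi\|_{L^1}+\delta\TV(\varphi)\bigr).
\]
\item With high probability, $\omega(Q,\delta)\le CK\sqrt N$.
\item There are random variables $\epsilon_m\to0$ in probability with the following property. If $\varphi$ vanishes on $(-\infty,0)$ and is nonincreasing, right continuous and integrable on $\R_+$, then for every $j$ and every $u\le\bar u$,
\[
\Bigl|\sum_{i:\,j_i=j}\varphi(u-g_i)-\lambda_j^m(\varphi*Q)(u)\Bigr|\le\epsilon_mN\bigl(\varphi(0)+\|\varphi\|_{L^1}\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Before $\bar u$, a clock interval of length $\delta$ lasts at most $K\sqrt N$ in real time. It therefore contains at most $CK\sqrt N=CKN\delta$ points $g_i$ with $\chi_i=1$. Partition $\R$ into such intervals, and bound $\varphi$ on each by its average plus its variation.

(b) Arrivals are controlled by the proof of (a). For completions, fix a clock interval $A$ of length $\delta$ and count the $i$ with $\chi_i=1$ and $g_i+b_i\in A$. The conditional probabilities of these events sum to at most
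\[
\sum_j\int\#\{i:\chi_i=1,\ g_i\in A-x\}\,\P_j(b\in dx)\le CK\sqrt N .
\]
If $S$ is a sum of adapted indicators whose conditional probabilities sum to at most $y$, then $\E e^S\le e^{(e-1)y}$, and so $\P(S>3y)\le e^{-y}$. The same argument, with $y=C\sqrt N$, applies to the number of deadlines $\tau_i+\ell_i$ in a real time interval of length $\sqrt N$. A union bound over polynomially many intervals proves (b).

(c) By Bernstein's inequality and a union bound, the following holds with high probability. Among the first $Cm$ variables $\xi_k^j-1$, every sum of at most $CKN$ consecutive terms is at most $N^{1-\eta/2}$ in absolute value. On this event and $\Omega^m$, the number of class $j$ arrivals in any $(s,t]\subset[0,mT]$ with $t-s\le KN$ is within $CN^{1-\eta/2}$ of $\lambda^m_j(t-s)$. Cutting $(u-x,u]$ into at most $1+x$ pieces of length at most one proves (c) for $\varphi=1_{[0,x)}$. A general $\varphi$ is a mixture of these indicators, and the mixing measure has mass $\varphi(0)$ and first moment $\|\varphi\|_{L^1}$.
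\end{proof}

Call a job a \emph{ghost} at clock time $u$ if it has reneged by then and $u<g_i+b_i$. A job that reneges by time $\zeta$ has $\ell_i\le KNb_i$. So, on $\Omega^m$ and for $u\le\bar u$, the number of ghosts is at most
\[
\bar H(u)=\sum_i\chi_i1_{\{\ell_i\le KNb_i\}}1_{[0,b_i)}(u-g_i).
\]

\begin{lem}\label{lem:ghost}
For each fixed $k\ge2$, $\sup_u\E\bar H(u)^k\le C_K$ and $\E\|\bar H\|_{L^k}^k\le C_Ka$.
\end{lem}

\begin{proof}
Let $\psi_j(x)=\P_j(b>x,\ \ell\le KNb)1_{\{x\ge0\}}$. By \ref{a:risk}, $\|\psi_j\|_{L^1}+\TV(\psi_j)\le C_K/N$. The compensator $\mu(u)=\sum_i\chi_i\psi_{j_i}(u-g_i)$ of $\bar H(u)$ therefore satisfies $\mu\le C_K$, by Lemma \ref{lem:count}(a), and $\|\mu\|_{L^1}\le C_Km/N=C_Ka$. By \eqref{eq:ros}, $\E\bar H(u)^k\le C_K\E\mu(u)$.
\end{proof}

\subsection{The Renewal Function}

Define
\[
f_0(x)=\sum_j\lambda_j^mp_j\P_j(b>x)1_{\{x\ge0\}},\qquad f=\frac{1-1/N}{\rho^m}\,f_0 .
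\]
Then $\int f_0=\rho^m$, so $f$ is a defective density of mass $1-1/N$, and $\|f_0-f\|_{L^1}\le C/N$. Let $U$ be its renewal function, the solution of $U=1_{[0,\infty)}+f*U$ that vanishes on $(-\infty,0)$. It satisfies $U(0)=1$ and $U(\infty)=N$, and it is absolutely continuous on $\R_+$. Write $\cU\varphi(u)=\int\varphi(u-x)\,U(dx)$. For locally bounded $\varphi$ vanishing on $(-\infty,0)$ we have $\cU(\varphi-f*\varphi)=\varphi$. Also $\cU1_{[0,b)}=\Delta_bU$.

\begin{lem}\label{lem:U}
After decreasing $\gamma$ if necessary, with $\gamma<1$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $0\le\Delta_hU\le U(h)\le C(1+h)$ for $h>0$, and $U(h)+N^{1-\eta}\le CN(h/a)^\gamma$ for $h\ge\delta$.
\item $U'(x)\le2U(x)/x$ for almost every $x>0$, and $\TV(\Delta_hU)\le2U(h)\log(eN/U(h))$.
\item $\int_\R\E_j|\Delta_h\Delta_bU(x)|^2\,dx\le CU(h)$ for all $j$ and $h>0$.
\item Let $n=4/\gamma$. For $\varphi\in L^n(\R)$ and $\delta\le h\le a$,
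\[
\omega(\cA_\delta\cU\varphi,h)\le CN(h/a)^{\gamma/4}a^{-1/n}\|\varphi\|_{L^n}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Renewal functions are subadditive, and Gr\"onwall's inequality gives $U(1)\le e^{f(0)}\le C$. This proves the first claim. Apply Wald's identity to the renewal sequence with steps truncated at $h$, stopped when the untruncated sum first exceeds $h$. This gives $U(h)\int(x\wedge h)f(x)\,dx\le2h$. Since $b\ge v$, the integral is at least $c\sum_j\E_j[v(v\wedge h)]$. So \ref{a:scale} yields $U(h)\le CN(h/a)^\gamma$ for $1\le h\le a$, and for $h>a$ this bound follows from $U\le N$. Finally, decrease $\gamma$ until $N^{-\eta}\le C(\delta/a)^\gamma$. This takes care of the term $N^{1-\eta}$ and of the range $\delta\le h\le1$.

(b) Let $\nu$ be the finite measure on $(0,\infty)$ with $\nu((x,\infty))=f(x)$. Consider a process with drift $+1$ and downward jumps of intensity $\nu$. By the Pollaczek--Khinchine formula, $U(x)/N$ is the probability that this process, started at $x\ge0$, never becomes negative. It has no upward jumps, so $U(x)/U(x+h)$ is the probability that it gains $h$ before losing more than $x$. This probability is nondecreasing in $x$. Hence $\log U$ is concave on $\R_+$, and its right derivative $\varrho=U'/U$ is nonincreasing. In particular,
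\[
\varrho(x)\le\frac2x\log\frac{U(x)}{U(x/2)}\le\frac2x .
\]
For almost every $x>h$,
\[
(\Delta_hU)'(x)=\varrho(x)U(x)-\varrho(x-h)U(x-h)\le\varrho(x)\Delta_hU(x)\le\varrho(x)U(h).
\]
So the positive variation of $\Delta_hU$ on $(h,\infty)$ is at most $U(h)\log(N/U(h))$. On $(-\infty,h]$ it is at most $U(h)$. Since $\Delta_hU$ vanishes at $\pm\infty$, its total variation is twice its positive variation.

(c) Let $\psi=\Delta_hU$. This function is bounded and integrable, and $\psi=f*\psi+1_{[0,h)}$. The function $f*\psi$ vanishes at $\pm\infty$ and is absolutely continuous, with derivative $\int\Delta_y\psi\,\nu(dy)$. Since $\int(\Delta_y\psi)^2dx=2\int\psi\,\Delta_y\psi\,dx$,
\[
\iint(\Delta_y\psi)^2\,dx\,\nu(dy)=2\int\bigl(f*\psi+1_{[0,h)}\bigr)(f*\psi)'\,dx=2(f*\psi)(h)\le2U(h).
\]
It remains to note that $\nu\ge c\,\P_j(b\in\cdot\,)$.

(d) We have $\cA_\delta\cU\varphi=\psi*\varphi$, where now $\psi=\delta^{-1}\Delta_\delta U$. On $[0,2]$, part (a) gives $\psi\le C\sqrt N\le CNa^{-\gamma}$. For $x\ge2$, parts (a) and (b) give
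\[
\psi(x)\le4U(x)/x\le CNx^{-1}\bigl(1\wedge(x/a)^\gamma\bigr).
\]
Let $k$ be the exponent conjugate to $n/2=2/\gamma$. Integrating these bounds gives $\|\psi\|_{L^k}\le CNa^{-2/n}$. For $h'\le h$, parts (a) and (b) also give
\[
\|\Delta_{h'}\psi\|_{L^1}\le\TV(\Delta_{h'}U)\le C\sqrt{NU(h)}\le CN(h/a)^{\gamma/2}.
\]
The exponent $n'$ conjugate to $n$ satisfies $1/n'=(1+1/k)/2$. Therefore
\[
\|\Delta_{h'}\psi\|_{L^{n'}}\le\|\Delta_{h'}\psi\|_{L^1}^{1/2}\|\Delta_{h'}\psi\|_{L^k}^{1/2}\le CN(h/a)^{\gamma/4}a^{-1/n},
\]
and H\"older's inequality completes the proof.
\end{proof}

\subsection{Proof of Tightness}

Let $k_j(x)=\E_j\Delta_bU(x)$. Since $\E_jb\le C$, Lemma \ref{lem:U}(a) and (b) give
\begin{equation}\label{eq:k}
0\le k_j\le C,\qquad\TV(k_j)\le\E_j\TV(\Delta_bU)\le C\log N .
\end{equation}
For each $u$, the following is a sum of martingale differences:
\[
M(u)=\sum_i\chi_i\pi_i\bigl(\Delta_{b_i}U(u-g_i)-\xi_ik_{j_i}(u-g_i)\bigr).
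\]
Let $H(u)$ be the total weight of the ghosts at clock time $u$, and put
\[
F=\bigl((f_0-f)*Q-H\bigr)1_{[0,\bar u]} .
\]

\begin{lem}\label{lem:decomp}
On $\Omega^m$, uniformly in $u\le\bar u$,
\[
Q(u)=\cU I(u)+\cU F(u)+M(u)+O(N^{1-\eta}\log N).
\]
\end{lem}

\begin{proof}
Counting the jobs present gives $Q=I-H+\sum_i\pi_i1_{[0,b_i)}(\cdot-g_i)$. Subtract $f*Q$, apply $\cU$, and use $\cU f_0=\sum_j\lambda^m_jp_jk_j$. For $u\le\bar u$ this gives
\[
Q(u)=\cU I(u)+\cU F(u)+\sum_i\pi_i\Delta_{b_i}U(u-g_i)-\sum_jp_j\lambda_j^m(k_j*Q)(u).
\]
Now $(k_j*Q)(u)=\int_0^\infty k_j(u-G^m(t))\,dt$. Split this integral at the class $j$ arrival epochs, and replace the integrand on each piece by its value at the left endpoint. The pieces have length at most $CN^{1-\eta}$ and $G^m$ is monotone, so the total error is at most $CN^{1-\eta}\TV(k_j)$. The piece before the first arrival contributes at most $CN^{1-\eta}$. The piece that begins at $\tau_i$ contributes $\xi_ik_j(u-g_i)/\lambda^m_j$. On $\Omega^m$, jobs with $\chi_i=0$ have $g_i>\bar u$ and contribute nothing. Now use \eqref{eq:k}.
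\end{proof}

We keep $n=4/\gamma$. The next estimate integrates over the whole clock axis, so it needs no bound on $\bar u/a$.

\begin{lem}\label{lem:mart}
For $\delta\le h\le a$, we have $\E\,\omega(\cA_\delta M,h)\le C\sqrt K\,N(h/a)^{\gamma/4}$.
\end{lem}

\begin{proof}
For $\delta\le h\le2a$ put $y=(h/a)^\gamma$ and $\varphi_h=\sum_j\E_j|\Delta_h\Delta_bU|^2$. Since $|\Delta_h\Delta_bU|\le U(h)$, Lemma \ref{lem:U} and \eqref{eq:k} give
\[
\|\varphi_h\|_{L^1}\le CNy,\qquad\TV(\varphi_h)\le CNy\log N .
\]
The martingale differences in $\Delta_hM(u)$ are bounded by $U(h)+CN^{1-\eta}\le CNy$. By Jensen's inequality, their conditional variances sum to at most $V(u)=C\sum_i\chi_i\varphi_h(u-g_i)$. Lemma \ref{lem:count}(a) gives $V\le CKN^2y$, and $\sum_i\chi_i\le Cm$ gives $\|V\|_{L^1}\le CaN^2y$. Integrating \eqref{eq:ros} over $u\in\R$, we obtain
\[
\E\|\Delta_hM\|_{L^n}^n\le C\bigl[(KN^2y)^{n/2-1}+(Ny)^{n-2}\bigr]aN^2y\le CK^{n/2}aN^ny^{n/2}.
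\]
As $\gamma/2-1/n=\gamma/4$, it follows that
\begin{equation}\label{eq:besov}
h^{-1/n}\,\E\|\Delta_hM\|_{L^n}\le C\sqrt K\,N(h/a)^{\gamma/4}.
\end{equation}
We have $\cA_hM-\cA_{2h}M=\frac12\cA_h\Delta_hM$ and $(\cA_hM)'=h^{-1}\Delta_hM$. By H\"older's inequality, both $2\sup|\cA_hM-\cA_{2h}M|$ and $\omega(\cA_hM,h)$ are at most $h^{-1/n}\|\Delta_hM\|_{L^n}$. Telescoping gives
\[
\omega(\cA_\delta M,2^k\delta)\le\sum_{l=0}^k(2^l\delta)^{-1/n}\|\Delta_{2^l\delta}M\|_{L^n}.
\]
Given $h\in[\delta,a]$, choose $k$ with $2^k\delta\in[h,2h)$ and sum the bounds \eqref{eq:besov}.
\end{proof}

\begin{prop}\label{prop:mod}
Fix $x\in(0,1]$. With high probability, $\omega(Q,xa)/N\le\Xi^m_x+o(1)$, where $\Xi_x^m\ge0$ and
\[
\E\,\Xi^m_x\le\bigl(CK^{1-1/n}+C_K\bigr)x^{\gamma/4}.
\]
If all patience times are infinite, one may take $C_K=0$.
\end{prop}

\begin{proof}
Let $h=xa$, $P=\cU\cA_\delta I$ and $\Phi=\cA_\delta Q-P$. We first show that idleness cannot enlarge the modulus by much:
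\begin{equation}\label{eq:max}
\omega(P,h)\le\omega(\Phi,h)+\omega(Q,\delta)+1 .
\end{equation}
Fix $0<h'\le h$. Put $\psi=\Delta_{h'}P$ and $\psi^*=\sup_{u\le\bar u}\psi(u)\in[0,N]$. Then $\psi=f*\psi+\Delta_{h'}\cA_\delta I$. If $\cA_\delta I(u)=0$, this gives $\psi(u)\le(1-1/N)\psi^*$. If $\cA_\delta I(u)>0$, then $Q=1$ somewhere in $[u-\delta,u]$, and so
\[
\psi(u)\le\cA_\delta Q(u)+\omega(\Phi,h)\le1+\omega(Q,\delta)+\omega(\Phi,h).
\]
Hence $\psi^*$ is at most the right side of \eqref{eq:max}. The same argument applies to $-\psi$, according to whether $\cA_\delta I(u-h')$ vanishes. This proves \eqref{eq:max}, and therefore
\[
\omega(Q,h)\le2\omega(\Phi,h)+3\omega(Q,\delta)+1 .
\]

By Lemma \ref{lem:count}(b), $\omega(Q,\delta)=o(N)$ with high probability. By Lemma \ref{lem:decomp}, $\Phi=\cA_\delta M+\cA_\delta\cU F+o(N)$ on $\Omega^m$, uniformly on $(-\infty,\bar u]$. Lemma \ref{lem:mart} handles the first term. For the second, note that $\int_0^{\bar u}Q^n\,du\le(KN)^{n-1}mT$. So on $\Omega^m$, Young's inequality gives
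\[
\|F\|_{L^n}\le CK^{1-1/n}a^{1/n}+\|\bar H\|_{L^n}.
\]
Now apply Lemmas \ref{lem:U}(d) and \ref{lem:ghost}. With infinite patience times, $\bar H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Suppose first that all patience times are infinite, and let $K>2T$. If $\|\hat L^m\|_T>K$, then $Q(\bar u)>KN$. If also $\omega(Q,a)\le KN/2$, then $Q\ge KN/2$ on $[\bar u-a,\bar u]$. This would give $\zeta\ge Km/2>mT$, which is impossible. Proposition \ref{prop:mod} with $x=1$ and Markov's inequality therefore give
\begin{equation}\label{eq:contain}
\limsup_m\P(\|\hat L^m\|_T>K)\le CK^{-1/n}.
\end{equation}

In general, compare the system with the one that has the same arrivals and service times but no reneging. By induction over event times, every job present in the first system is present in the second, with at least as much remaining service. Indeed, as long as this holds, each job in the first system is served at least as fast. So \eqref{eq:contain} holds with reneging too.

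Now fix $y>0$, and suppose that $\zeta=mT$ and $\omega(Q,xa)\le yN$. Let $s<t\le T$ satisfy $|\hat L^m(t)-\hat L^m(s)|>3y$. Then $G^m(mt)-G^m(ms)>xa$, and $Q>2yN$ at one end of this clock interval. Hence $Q>yN$ on a subinterval of length $xa$, and $t-s>xy$. Thus $\omega(\hat L^m,xy)\le3y$. Choose first $K$ large, using \eqref{eq:contain}, and then $x$ small, using Proposition \ref{prop:mod}. The supposition then holds with probability as close to one as we like for large $m$. Since $\hat L^m(0)=0$, this proves C-tightness.
\end{proof}

\subsection{Averaging of the Small Jobs}

By \eqref{eq:contain}, it is enough to prove the statements of this subsection on the event $\Omega^m\cap\{\|\hat L^m\|_T\le K\}$ with $K$ fixed. On that event $\zeta=mT$. Since $T$ is arbitrary, uniform estimates on $[0,T-1]$ suffice.

\begin{lem}\label{lem:shape}
For each $j$, $\sup_{t\le T}\sup_{y\ge0}\bigl|\hat\cZ^m_j(t)((y,\infty))-\hat L^m(t)\nu_j((y,\infty))\bigr|\to0$ in probability.
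\end{lem}

\begin{proof}
Both terms are monotone in $y$, and $\nu_j$ is finite and has no atoms, so we may fix $y$. Let $\Gamma(u)$ be the value of $\hat\cZ^m_j(t)((y,\infty))$ when $u=G^m(mt)$. Up to an error of at most $\bar H(u)/N$,
\[
\Gamma(u)=\frac1N\sum_{i:\,j_i=j}\chi_i1_{\{0\le u-g_i<(v_i-y)/p_j\}} .
\]
The compensator of this sum is $\sum_{j_i=j}\chi_i\varphi(u-g_i)$, where $\varphi(x)=N^{-1}\P_j(v>y+p_jx)1_{\{x\ge0\}}$. By Lemma \ref{lem:count}(a), \eqref{eq:ros} and Lemma \ref{lem:ghost}, the martingale part and $\bar H(u)/N$ have $k$th moments $O(N^{-k/2})$ for every $k\ge2$, uniformly in $u$. So both tend to zero in probability, uniformly over the polynomially many points of $\delta\mathbb Z\cap[0,mT/p_*]$.

By Lemma \ref{lem:count}(c), the compensator is uniformly close to $\lambda^m_j\varphi*Q$. For any $x\in(0,1]$ and $u\le\bar u$,
\[
\bigl|(\varphi*Q)(u)-\|\varphi\|_{L^1}Q(u)\bigr|\le C\omega(Q,xa)/N+CK\E_j[v;v>p_jxa].
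\]
The last term tends to zero because \ref{a:load} makes $v$ uniformly integrable. The first is small by Proposition \ref{prop:mod}. Also $N\lambda_j^m\|\varphi\|_{L^1}\to\nu_j((y,\infty))$. This proves the claim at grid points. Finally, $\Gamma$ increases only at arrivals, hence by at most $CK\delta$ over a clock interval of length $\delta$. Comparing with the neighboring grid points on both sides and using Lemma \ref{lem:count}(b) completes the proof.
\end{proof}

From now on $\eps\in(0,p_*)$ ranges over values with $\Pi_j(w=\eps)=0$ for all $j$. Call job $i$ \emph{small} if $v_i\le\eps a$, and \emph{large} otherwise. A family of random variables $\Upsilon^m_\eps$ is \emph{negligible} if
\[
\lim_{\eps\downarrow0}\limsup_m\P(|\Upsilon^m_\eps|>x)=0\quad\text{for all }x>0 .
\]
Put $s_i^m=\tau_i/m$, $w_i^m=v_i/a$, $d_i^m=(\tau_i+\ell_i)/m$ and $\hat G^m(t)=G^m(mt)/a$. Let $w_i^m-r_i^m(t)$ be the service received by job $i$ up to time $mt$, divided by $a$. Define
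\[
X^m_\eps(t)=\hat X^m(t)-\sum_{i\text{ large}}w_i^m1_{\{s_i^m\le t\}},\qquad
S^m_\eps(t)=\hat Y^m(t)+\sum_{i\text{ large}}\bigl(w_i^m-r^m_i(t)\bigr).
\]
Let $aW^m_\eps(t)$ be the remaining work of the small jobs present at time $mt$, and let $aR^m_\eps(t)$ be the work abandoned by small jobs up to that time. The process $S_\eps^m$ is nondecreasing, and conservation of work gives
\begin{equation}\label{eq:balance}
S^m_\eps=W^m_\eps+R^m_\eps-X^m_\eps .
\end{equation}

Conditions \ref{a:load}, \ref{a:large} and the first part of \ref{a:small} are the classical conditions for the functional limit theorem for row-wise i.i.d.\ triangular arrays \cite[Chapter VII]{JS}. Combine that theorem with the functional central limit theorem for the independent renewal processes and a random time change. This gives
\begin{equation}\label{eq:input}
\Bigl(\hat X^m,\ X^m_\eps,\ \Bigl(\sum_{i:\,j_i=j}\delta_{(s_i^m,w_i^m,\ell_i/m)}\Bigr)_{j\in[J]}\Bigr)\Rightarrow\bigl(X,X_\eps,(\mathcal N_j)_{j\in[J]}\bigr).
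\end{equation}
Here $X$ is given by \eqref{eq:X}, $X_\eps$ is $X$ with its jumps larger than $\eps$ removed, and the point measures converge vaguely on $\R_+\times(0,\infty]\times[0,\infty]$.

\begin{lem}\label{lem:lost}
The family $\|R^m_\eps-\int_0^\cdot\beta(\hat L^m(s))\,ds\|_T$ is negligible.
\end{lem}

\begin{proof}
Put $\Theta_i(0)=0$ and, for $z>0$,
\[
\Theta_i(z)=\frac1a\Bigl(v_i-\frac{\pi_i\ell_i}{Nz}\Bigr)^+1_{\{v_i\le\eps a\}} .
\]
For fixed $z$ these variables are i.i.d.\ within each class. By \ref{a:risk},
\[
m\E_j\Theta(z)^2\le\eps N\E_j[v;\ell\le Nzv/p_*]=O(\eps).
\]
Kolmogorov's inequality, the law of large numbers for the arrivals, and \ref{a:small} now show that
\begin{equation}\label{eq:fixedz}
\sup_{t\le T}\Bigl|\sum_{\tau_i\le mt}\Theta_i(z)-t\beta(z)\Bigr|\quad\text{is negligible.}
\end{equation}

Suppose that $z'\le\hat L^m\le z''$ throughout the stay of a small job $i$. If it reneges, it has received service between $\pi_i\ell_i/(Nz'')$ and $\pi_i\ell_i/(Nz')$. If it completes service, then $\Theta_i(z')=0$. In both cases its scaled abandoned work lies in $[\Theta_i(z'),\Theta_i(z'')]$. Also, a small job spends at most $K\eps/p_*$ units of scaled time in the system during $[0,T]$.

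Fix $x\in(0,1)$. By Theorem \ref{thm:tight} there is $y\le x$ such that $\limsup_m\P(\omega(\hat L^m,2y)>x)\le x$. Work on $\{\omega(\hat L^m,2y)\le x\}$, take $K\eps/p_*\le y$, and divide time into cells of length $y$. For all small jobs arriving in a given cell we can use the same $z'$ and $z''$. We choose them among the multiples of $x$ in $[0,K+2]$, with $z''-z'\le3x$, so that they also bound $\hat L^m$ on that cell. Apply \eqref{eq:fixedz} to these finitely many values. For the two cells closest to $t$, use only the bounds $0$ and $\Theta_i(z'')$. Uniformly in $t\le T-2y$, the error is at most
\[
T\sup_{z\le K+2}\bigl(\beta(z+3x)-\beta(z)\bigr)+2x\beta(K+2)
\]
plus a negligible term. Let $x\downarrow0$.
\end{proof}

\begin{lem}\label{lem:held}
The families $\|W^m_\eps-\kappa\hat L^m\|_T$ and $\omega(S^m_\eps,\eps)$ are negligible.
\end{lem}

\begin{proof}
Let $\phi_i(x)=a^{-1}(v_i-\pi_ix)^+1_{\{v_i\le\eps a,\ x\ge0\}}$, and let $\varphi_j(x)$ be its mean for a job of class $j$. With $u=G^m(mt)$,
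\begin{gather*}
W^m_\eps(t)=\sum_i\chi_i\varphi_{j_i}(u-g_i)+E(t),\\
|E(t)|\le\Bigl|\sum_i\chi_i(\phi_i-\varphi_{j_i})(u-g_i)\Bigr|+\eps\bar H(u).
\end{gather*}
The function $\varphi_j$ is supported in $[0,\eps a/p_*]$ and satisfies $N\varphi_j(0)\le C$. Moreover, $N\lambda_j^m\|\varphi_j\|_{L^1}$ is the quantity compared with $\kappa_j$ in \ref{a:small}. By Lemma \ref{lem:count}(c) and Proposition \ref{prop:mod}, $\|W_\eps^m-E-\kappa\hat L^m\|_T$ is therefore negligible. For $E$ we use $dt\le Ka^{-1}du$, the orthogonality of martingale differences, and Lemma \ref{lem:ghost}. On the event under consideration, the expectation of $\int_0^TE(t)^2dt$ is at most
\begin{equation}\label{eq:L2}
\frac{C_K}a\Bigl(\frac m{a^2}\sum_j\E_j[v^3;v\le\eps a]+\eps^2a\Bigr)\le C_K\eps .
\end{equation}

We use monotonicity to turn this into a uniform bound. Put
\[
\Psi^m_\eps=\kappa\hat L^m+\int_0^\cdot\beta(\hat L^m)\,ds-X^m_\eps .
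\]
By \eqref{eq:balance} and Lemma \ref{lem:lost}, $\|S^m_\eps-\Psi^m_\eps-E\|_T$ is negligible.

We claim that $\omega(\Psi^m_\eps,A\eps)$ is negligible for every fixed $A$. For the first two terms of $\Psi^m_\eps$ this follows from Theorem \ref{thm:tight}. For the third, note that $X_\eps(t)$ is the sum of $\theta t+\sigma B(t)$, a martingale that tends to zero in $L^2$ as $\eps\downarrow0$, and $-t\sum_j\int_{w>\eps}w\,d\Pi_j$. By dominated convergence, $\eps\int_{w>\eps}w\,d\Pi_j\to0$. So the claim follows from \eqref{eq:input}.

Fix $x>0$. By \eqref{eq:L2}, outside an event of probability at most $C_K/(Ax^2)$, the set $\{t\le T:|E(t)|>x\}$ has measure less than $A\eps$. Each $t\le T-1$ then lies between two points within distance $A\eps$ of it at which $|E|\le x$. For $t<A\eps$ we take the left point to be $0$, where $S_\eps^m=\Psi^m_\eps=0$. Since $S^m_\eps$ is monotone, $\|S^m_\eps-\Psi^m_\eps\|_{T-1}$ is at most $x+\omega(\Psi^m_\eps,A\eps)$ plus a negligible term. As $A$, $x$ and $T$ are arbitrary, $\|S^m_\eps-\Psi^m_\eps\|_T$ is negligible. The first assertion now follows from \eqref{eq:balance} and Lemma \ref{lem:lost}, and the second from the claim.
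\end{proof}

\subsection{Proof of Convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The data.} By \ref{a:large} and \ref{a:risk}, $\int w1_{\{l<Kw\}}\,d\Pi_j<\infty$ for every $K$. This gives \ref{D1} almost surely. If $\kappa=0$, take $h=xa$ in \ref{a:scale} and let $m\to\infty$ to obtain $\sum_j\int w(1\wedge w/x)\,d\Pi_j\ge cx^{-\gamma}$ for $0<x\le1$. Letting $x\downarrow0$ shows that some $\Pi_j$ has infinite mass, which gives \ref{D2}. Also, almost surely, the arrival times and the finite deadlines are all distinct.

\emph{Compactness.} The increments of $\hat Y^m$, and of $r_i^m$ for every job with $w_i^m>\eps$, are bounded in absolute value by those of $S^m_{\eps'}$ for every $\eps'\le\eps$. By Lemma \ref{lem:held}, these processes are C-tight. Use \eqref{eq:input}, Theorem \ref{thm:tight}, a diagonal argument and Skorokhod's representation. Along a further subsequence of any given subsequence, we may then assume the following almost surely, for all integers $T$ and all $\eps$ in a sequence decreasing to zero.
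\begin{itemize}
\item The convergence \eqref{eq:input} holds, and $(\hat L^m,\hat Y^m)\to(L,Y)$ locally uniformly.
\item The finitely many jobs with $s_i^m\le T$ and $w_i^m>\eps$, listed in order of arrival, converge to the corresponding jobs of the data. Their paths $r_i^m$ converge locally uniformly to continuous functions $r_i$.
\end{itemize}
We check that $(L,Y,(r_i))$ is a solution. Property \ref{S1} is immediate.

\emph{Conservation of work.} By \eqref{eq:balance} and Lemmas \ref{lem:lost} and \ref{lem:held},
\[
\sup_{t\le T}\Bigl|\hat X^m(t)+\hat Y^m(t)-\kappa\hat L^m(t)-\int_0^t\beta(\hat L^m)\,ds-\sum_{w_i^m>\eps}r^m_i(t)1_{\{s_i^m\le t\}}\Bigr|
\]
is negligible. So the same expression for the limit tends to zero in probability as $\eps\downarrow0$, and almost surely along a subsequence. The terms of the series are nonnegative, and \ref{S2} follows.

\emph{The clock.} Let $t\in\cB$. Since $t$ is not both an arrival time and a deadline, either $L(t)>0$, or some job has $s_i<t<d_i$ and $r_i(t)>0$. In both cases, for large $m$, the $m$th system is nonempty on a fixed neighborhood of $t$. There $\hat Y^m$ is constant and $\hat L^m\,d\hat G^m=dt$. The increments of $\hat G^m$ converge uniformly near $t$, because $d\hat G^m=dt/\hat L^m$ in the first case and $d\hat G^m=-dr_i^m/\pi_i$ in the second.

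So on each component of $\cB$, $Y$ is constant, and $\hat G^m-\hat G^m(t_*)$ converges locally uniformly to a continuous nondecreasing $G$, where $t_*$ is any point of the component. The identity $\hat L^m\,d\hat G^m=dt$ and the prelimit version of \eqref{eq:res} pass to the limit. This proves \ref{S3}.

\emph{Conclusion.} We have shown that a solution exists almost surely. Given two subsequential limits, couple them so that they share the same data. By Theorem \ref{thm:unique} they coincide almost surely. Taking two conditionally independent copies of one limit shows in the same way that the solution is a measurable function of the data. Hence the whole sequence converges.

Convergence of $\hat\cZ^m_j$ follows from Lemma \ref{lem:shape}. By Lemma \ref{lem:held}, $\hat W^m$ differs by a uniformly negligible amount from
\[
\kappa\hat L^m(t)+\sum_{w^m_i>\eps}r_i^m(t)1_{\{s_i^m\le t<d^m_i\}} .
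\]
This process converges in $J_1$ as $m\to\infty$, because the limiting jump times are distinct. By \ref{S2}, its limit tends to $W$ locally uniformly as $\eps\downarrow0$. Thus $\hat W^m\Rightarrow W$, jointly with the other coordinates.
\end{proof}

\subsection{Proofs of the Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollaries \ref{cor:stable} and \ref{cor:ou}]
We verify Assumption \ref{ass}. In both cases $F_j(x)\le Cx$, so
\begin{align}
N\E_j[1+v;\ell\le KNv]&=N\E\bigl[(1+v^j)F_j(Kv^j/a)\bigr]\notag\\
&\le C_K\frac Na\E\bigl[v^j+v^j(v^j\wedge a)\bigr].\label{eq:c1}
\end{align}
Also
\begin{equation}\label{eq:c2}
N\E_j\Bigl[\Bigl(v-\frac{p_j\ell}{Nz}\Bigr)^+;v\le\eps a\Bigr]=N\E\Bigl[\int_0^{v^j}F_j\Bigl(\frac{xz}{p_ja}\Bigr)dx;\ v^j\le\eps a\Bigr].
\end{equation}

In Corollary \ref{cor:stable}, $N=m^{1-1/\alpha+o(1)}$, so \ref{a:arr} holds with $c_0=0$. Regular variation gives the vague convergence in \ref{a:large}. Karamata's theorem \cite[\S1.6]{BGT} gives
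\[
\limsup_mN\E[v^j;v^j>xa]\le Cx^{1-\alpha},\qquad\limsup_m\frac Na\E[(v^j)^2;v^j\le xa]\le Cx^{2-\alpha}.
\]
With \eqref{eq:c1} and \eqref{eq:c2}, these bounds give the rest of \ref{a:large}, condition \ref{a:small} with $\kappa_j=0$ and $\beta=0$, and \ref{a:risk}. The left side of \ref{a:scale} is at least $Nh\sum_j\P(v^j>h)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, this is at least $c(a/h)^\gamma$ for any fixed $\gamma\in(0,\alpha-1)$.

In Corollary \ref{cor:ou}, \ref{a:arr} holds with $c_0=1$ and $q'=2$. The finite second moment gives \ref{a:large} with $\Pi_j=0$, the stated value of $\kappa_j$, and, by \eqref{eq:c1}, condition \ref{a:risk}. Dominated convergence in \eqref{eq:c2} gives $\beta(z)=z\sum_j\eta_j\kappa_j$. Condition \ref{a:scale} holds with $\gamma=1$, because its left side is at least $(a/h)\sum_j\E[v^j(v^j\wedge1)]$. The data contain no jobs, so Definition \ref{def:sol} reduces to the stated reflected equation.
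\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stat}]
Take any sequence $\rho\uparrow1$, and drop the class index. Put $N=1/(1-\rho)$, choose $a$ with $aN\Lambda(a)\to1$, and let $m=aN$. Then Corollary \ref{cor:stable} applies with $\theta=-1$.

Construct the stationary queue from a two-sided stationary input. Let $\tau$ be the first arrival epoch after time $0$, and let $W_*$ be the workload at $\tau$. The variables $\tau$ are tight. We claim that the variables $W_*/a$ are tight as well. Apart from two service times, $W_*$ is bounded by a variable distributed as $\sup_k(S_k-k/(\lambda^mN))$, where $S$ is the random walk whose steps are centered copies of $v-\xi/\lambda^m$. Split $v$ at level $x$, and apply Doob's $L^2$ and $L^1$ maximal inequalities to the two parts. For large $x$ this gives
\[
\P\Bigl(\max_{k\le k_0}|S_k|>x\Bigr)\le Ck_0x^{-2}\E[v(v\wedge x)]\le Ck_0\Lambda(x).
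\]
Fix $\gamma\in(0,\alpha-1)$. For $y\ge1$, Potter's bounds now give
\begin{align*}
\P\Bigl(\sup_k\Bigl(S_k-\frac k{\lambda^mN}\Bigr)>ya\Bigr)&\le\sum_{l\ge0}\P\Bigl(\max_{k\le2^lym}S_k>c2^lya\Bigr)\\
&\le C\sum_{l\ge0}(2^ly)^{-\gamma}.
\end{align*}
This proves the claim.

Start a second queue empty at time $\tau$, and feed it the arrivals after $\tau$. Its workload never exceeds the stationary workload, so the two queues coincide from the first time after $\tau$ at which the stationary one is empty. If this has not happened by time $mT$, then $\hat X^m(T-\tau/m)>-W_*/a$, where $\hat X^m$ is the scaled net input of the second queue. Since $X(T)/T\to-1$, the upper limit in $m$ of the probability of this event tends to zero as $T\to\infty$. By Theorem \ref{thm:main}, for every bounded continuous $\varphi$,
\[
\lim_{T\to\infty}\limsup_{\rho\uparrow1}\bigl|\E\varphi((1-\rho)Z_\rho)-\E\varphi(L(T))\bigr|=0 .
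\]
The law of $L(T)$ does not depend on the law of $\xi$. So $\E\varphi((1-\rho)Z_\rho)$ differs by $o(1)$ from its value under Poisson arrivals. In that case $\P(Z_\rho\ge k)=\rho^k$ for every service law \cite[Proposition 7.13]{R}, and the exponential limit follows.
\end{proof}

\end{document}
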